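# A short proof of asymptotic normality for jump estimation in inverse regression

Claude

*Autonomous unpublished manuscript*

**Abstract:** A step function is observed with noise after convolution with a known bounded, integrable kernel. The main theorem of Boysen and Munk (2008) states that the least squares estimates of its jump locations and heights are jointly asymptotically normal at the rate $n^{-1/2}$. We give an elementary proof. The stochastic remainder is bounded, for all parameter values at once, by a single weighted integral whose mean tends to zero. No entropy bound, maximal inequality or preliminary rate is needed. We also give a short proof that penalization finds the number of jumps. The original argument tacitly uses identifiability at the ends of the design interval. We state this condition, verify it for all kernel classes of the original paper, and show by an example that the theorem is false without it.

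## 1. Introduction

Consider the observations

$$Y_i=(\Phi f)(x_i)+\varepsilon_i,\qquad i=1,\dots,n, \tag{1}$$

where $x_i\in[0,1]$ and $\Phi f=\phi*f$ for a known kernel $\phi$. The signal is a step function with $k\ge1$ jumps,

$$f=\sum_{j=1}^{k+1}b_j1_{[\tau_{j-1},\tau_j)},\qquad b_j\ne b_{j+1}, \tag{2}$$

with $0<\tau_1<\dots<\tau_k<1$, $\tau_0=-\infty$ and $\tau_{k+1}=\infty$. The parameter of interest is $\theta=(b_1,\tau_1,\dots,b_k,\tau_k,b_{k+1})$. The kernel $\phi=1_{[0,1]}$ gives continuous multiphase regression, studied by Hinkley (1969) and Feder (1975).

Asymptotic normality of the least squares estimator for bounded kernels is Theorem 3.1 of Boysen and Munk (2008), cited below as BM; see also the journal version by Boysen, Bruns and Munk (2009). All our comments on BM refer to the arXiv text. The difficulty is that $\phi$ may be discontinuous, so that the sum of squares is not smooth in $\theta$. BM obtain consistency from entropy bounds. They then expand the sum of squares, treat the design points near discontinuities by the law of the iterated logarithm, and apply a general theorem on M-estimators.

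Frick, Hohage and Munk (2014) extend the result to larger classes of signals, again using entropy bounds. General results on nonsmooth estimation, such as Theorem 5.23 of van der Vaart (1998) for i.i.d. data or those of Pollard and Radchenko (2006), rest on chaining.

Our proof replaces these tools by the inequality

$$\Big|\int_0^u\xi(v)\,dv\Big|\le(1+u^2)\int_{\mathbb R}\frac{|\xi(v)|}{1+v^2}\,dv,\qquad u\in\mathbb R, \tag{3}$$

which holds because $1+v^2\le1+u^2$ on the range of integration. When a jump is moved by $u/\sqrt n$, the stochastic remainder is an integral like the one on the left. The integral on the right does not depend on $u$, and its mean is bounded by computing one variance. The factor $1+u^2$ is absorbed by the quadratic part of the sum of squares. The rate and the limit law therefore come out together.

The remaining ideas are classical. The consistency argument follows Jennrich (1969). The comparison with the minimizer of a quadratic approximation is that of Pollard (1985) and van der Vaart (1998), and it is also used in BM. Bounding a supremum by an integral is familiar from Sobolev-type inequalities for random fields (Ibragimov and Has'minskii, 1981). For the number of jumps we use a union bound in the manner of Barron and Cover (1991).

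Section 2 lists the assumptions, including one necessary correction to those of BM. Section 3 states the results and Section 4 proves them. Section 5 justifies the correction.

## 2. Model assumptions and notation

### 2.1. Notation

Fix $R>\|f\|_\infty$. For $m\ge0$ let $\Theta_m$ be the compact set of vectors $\vartheta=(\beta_1,t_1,\dots,\beta_m,t_m,\beta_{m+1})$ with $|\beta_j|\le R$ and $0\le t_1\le\dots\le t_m\le1$. Put

$$f_\vartheta=\beta_1+\sum_{j=1}^m(\beta_{j+1}-\beta_j)1_{[t_j,\infty)}.$$

Then $f=f_\theta$, and $\theta$ is an interior point of $\Theta_k$. Let $T_{m,R}$ consist of the $f_\vartheta$ with $\vartheta$ interior to $\Theta_m$, and let $T_{\infty,R}=\bigcup_mT_{m,R}$. With $G(x)=\int_{-\infty}^x\phi$ we have

$$\Phi f_\vartheta=\beta_1\int\phi+\sum_{j=1}^m(\beta_{j+1}-\beta_j)\,G(\cdot-t_j). \tag{4}$$

We write $\mathcal J(g)$ for the set of jumps of $g$, $\mathrm d$ for the Hausdorff distance and $\|\cdot\|_2$ for the norm of $L_2([0,1])$. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$. For $y,z\in\mathbb R^n$ let $\langle y,z\rangle_n=n^{-1}\sum_iy_iz_i$, with norm $\|\cdot\|_n$. In this notation a function stands for its values at the design points. Constants $C$ depend only on $\phi$ and $R$.

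### 2.2. Assumptions

**Assumption A (errors).** *The $\varepsilon_i$ are i.i.d. with mean zero and variance $\sigma^2<\infty$.*

The following condition is used only when $k$ is unknown.

(A1) $\mathrm E\exp(c\,\varepsilon_1^2)<\infty$ for some $c>0$.

**Assumption B (kernel).** *The Borel function $\phi$ is bounded, integrable and continuous almost everywhere. Whenever $0<t_1<\dots<t_m<1$, with $t_0=-\infty$ and $t_{m+1}=\infty$, the functions*

$$\Phi1_{[t_{j-1},t_j)}\quad(1\le j\le m+1),\qquad\phi(\cdot-t_j)\quad(1\le j\le m)$$

*are linearly independent in $L_2([0,1])$.*

**Assumption C (design).** *The design is independent of the errors. There is a probability density $h$ on $[0,1]$, bounded above and away from zero, such that the ordered design points satisfy*

$$\delta_n:=\max_{i\le n}\Big|\frac in-\int_0^{x_{(i)}}h\Big|=o_P(1).$$

Fixed triangular designs are included. The assumptions of BM imply A, B and C; they require in addition that $\phi$ be piecewise continuous and that $\delta_n=O_P(n^{-1/2})$.

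**Identifiability at the endpoints.** Assumption B makes $\Phi$ injective on $T_{k,R}$. The consistency proof of BM (Corollary 4.4 and Lemma 4.9) treats this set as compact. It is not, since a jump can tend to $0$ or $1$. Their argument needs identifiability in the closure, which we state as a condition.

(B1) If $\vartheta\in\Theta_k$ and $\Phi f_\vartheta=\Phi f$ on $[0,1]$, then $\vartheta=\theta$.

**Theorem 2.1.**

*(i) Under Assumption B there is a finite set $E\subset(0,1)$, depending only on $\phi$, such that (B1) holds whenever $\mathcal J(f)\cap E=\emptyset$.*

*(ii) The set $E$ can be taken empty if $\phi(x)=x^p1_{[0,1]}(x)$ with $p\in\{0,1,\dots\}$. The same is true if $\phi$ is continuous and the matrix $(\phi(t_i-t_j))_{i,j}$ is nonsingular for all distinct $t_1,\dots,t_m\in[0,1]$.*

*(iii) There is a model satisfying all the assumptions of BM in which a least squares estimator, as defined in (5) below, is inconsistent.*

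The matrices in (ii) are positive definite if $\phi$ is continuous, bounded, integrable and symmetric with positive Fourier transform (Wendland, 2005, Chapter 6). They are nonsingular by definition if $\phi$ is extended sign regular of all orders. Thus (B1) is automatic for all three kernel classes for which BM verify Assumption B, and by (iii) it cannot be omitted in general.

## 3. Estimate and asymptotic results

**Estimate.** A least squares estimator is any $\hat f_n=f_{\hat\theta_n}$, with $\hat\theta_n$ a random interior point of $\Theta_k$, such that

$$\|Y-\Phi\hat f_n\|_n^2\le\inf_{g\in T_{k,R}}\|Y-\Phi g\|_n^2+o_P(n^{-1}). \tag{5}$$

For unknown $k$, let $\hat f_{\lambda_n}\in T_{\infty,R}$ minimize $\|Y-\Phi g\|_n^2+\lambda_n\#\mathcal J(g)$ over $T_{\infty,R}$, again up to $o_P(n^{-1})$.

**Asymptotic results.** Define $\nu:[0,1]\to\mathbb R^{2k+1}$ and the matrix $V$ by

$$\nu_{2j-1}=\Phi1_{[\tau_{j-1},\tau_j)},\qquad\nu_{2j}=(b_j-b_{j+1})\,\phi(\cdot-\tau_j),\qquad V=\int_0^1\nu\nu^th .$$

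**Theorem 3.1.** *Under A, B, (B1) and C, every estimator with (5) satisfies*

*(i)* $\sqrt n(\hat\theta_n-\theta)\xrightarrow{\mathcal L}N(0,\sigma^2V^{-1})$,

*(ii)* $\|\Phi f-\Phi\hat f_n\|_2=O_P(n^{-1/2})$,

*(iii)* $\mathrm d(\mathcal J(f),\mathcal J(\hat f_n))=O_P(n^{-1/2})$,

*(iv)* $\|f-\hat f_n\|_2=O_P(n^{-1/4})$,

*and (v) the matrix $V$ is positive definite.*

**Theorem 3.2.** *Assume also (A1), $\lambda_n\to0$ and $n\lambda_n/\log n\to\infty$. Then $\mathrm P(\#\mathcal J(\hat f_{\lambda_n})=k)\to1$, and the conclusions of Theorem 3.1 hold for $\hat f_{\lambda_n}$.*

**Remark 1.** *(Role of (B1)).* In the proof of Theorem 3.1, (B1) is used only for consistency. Under A, B and C alone we prove (v), and we prove (i)–(iv) for every consistent estimator with (5). Since (i) implies consistency, the argument covers every case in which the conclusion stated in BM is true.

**Remark 2.** *(Penalty).* Theorem 3.2 of BM assumes $\lambda_nn^{1/(1+\epsilon)}\to\infty$ for some $\epsilon>0$, which implies $n\lambda_n/\log n\to\infty$.

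## 4. Proof of Theorems 3.1 and 3.2

### 4.1. Preliminaries

For $\vartheta\in\Theta_m$ put $d_\vartheta=\Phi f_\vartheta-\Phi f$ and

$$M_n(\vartheta)=\|Y-\Phi f_\vartheta\|_n^2-\|\varepsilon\|_n^2=\|d_\vartheta\|_n^2-2\langle\varepsilon,d_\vartheta\rangle_n .$$

The function $G$ is bounded and Lipschitz, and $|d_\vartheta|\le2R\int|\phi|$. Hence (4) gives, for $\vartheta,\vartheta'\in\Theta_m$,

$$\begin{aligned}\|d_\vartheta-d_{\vartheta'}\|_\infty&\le C(m+1)\,|\vartheta-\vartheta'|_\infty,\\ |M_n(\vartheta)-M_n(\vartheta')|&\le C(m+1)(1+\|\varepsilon\|_n)\,|\vartheta-\vartheta'|_\infty .\end{aligned} \tag{6}$$

For any bounded nonrandom function $w$, conditioning on the design gives

$$\mathrm E\langle\varepsilon,w\rangle_n^2=\sigma^2n^{-1}\,\mathrm E\|w\|_n^2 . \tag{7}$$

Finally, put $\psi_{j,s}(x)=\phi(x-\tau_j-s)-\phi(x-\tau_j)$.

**Lemma 4.1.** *(i) If $w$ is bounded and almost everywhere continuous on $[0,1]$, then $n^{-1}\sum_iw(x_i)\to\int_0^1wh$ in probability.*

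*(ii) If $\eta_n=o_P(1)$, then $\sup_{|s|\le\eta_n}\|\psi_{j,s}\|_n\to0$ in (outer) probability.*

*Proof.* By monotonicity, the empirical distribution function of the design is uniformly within $\delta_n+1/n$ of $x\mapsto\int_0^xh$. This proves (i) for step functions. A general $w$ is Riemann integrable, so it lies between two step functions with arbitrarily close integrals, and (i) follows.

For (ii), divide $\mathbb R$ into intervals of length $\eta$. Let $\omega_\eta(y)$ be the oscillation of $\phi$ on the union of the interval containing $y$ and its two neighbours. On the event $\{\eta_n\le\eta\}$ the squared supremum is at most

$$\|\omega_\eta(\cdot-\tau_j)\|_n^2=\int_0^1\omega_\eta(x-\tau_j)^2h(x)\,dx+o_P(1),$$

by (i). As $\eta\to0$, the bounded functions $\omega_\eta$ tend to zero at every continuity point of $\phi$. Hence the integral tends to zero. □

### 4.2. Consistency

**Lemma 4.2.** *Assume (B1). For each closed $K\subset\Theta_k$ with $\theta\notin K$ there is $c>0$ such that $\mathrm P(\inf_KM_n\ge c)\to1$. In particular, $\hat\theta_n\to\theta$ in probability.*

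*Proof.* By Lemma 4.1(i) and (7), $M_n(\vartheta)\to M(\vartheta):=\int_0^1d_\vartheta^2h$ in probability for each $\vartheta$. The function $M$ is continuous, and it is positive on $K$ by (B1). So $M\ge3c$ on $K$ for some $c>0$.

Fix a finite subset of $K$ that approximates every point of $K$ within $c/(C(k+1)(2+\sigma))$. With probability tending to one, $M_n\ge2c$ on this subset and $\|\varepsilon\|_n\le1+\sigma$. Then (6) gives $M_n\ge c$ on $K$.

For the last claim take $K=\{\vartheta\in\Theta_k:|\vartheta-\theta|\ge\eta\}$, and note that $M_n(\hat\theta_n)\le M_n(\theta)+o_P(1)=o_P(1)$. □

### 4.3. The quadratic expansion

Let $W_n=n^{-1/2}\sum_i\varepsilon_i\nu(x_i)$.

**Lemma 4.3.** *Let $\vartheta_n\in\Theta_k$ be random with $\vartheta_n\to\theta$ in probability, and put $u_n=\sqrt n(\vartheta_n-\theta)$. Then*

$$nM_n(\vartheta_n)=u_n^tVu_n-2u_n^tW_n+o_P(1)\,(1+|u_n|^2). \tag{8}$$

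*Proof.* Write $\vartheta_n=(\beta_1,t_1,\dots,\beta_{k+1})$ and $\Delta=\vartheta_n-\theta$. Put $s_j=t_j-\tau_j$, $\alpha_j=\beta_{j+1}-\beta_j$ and $a_j=b_{j+1}-b_j$. Since

$$G(x-t_j)-G(x-\tau_j)=-s_j\phi(x-\tau_j)-\int_0^{s_j}\psi_{j,s}(x)\,ds,$$

formula (4) gives the identity $d_{\vartheta_n}=\Delta^t\nu-r$ with

$$r=\sum_{j=1}^k(\alpha_j-a_j)s_j\,\phi(\cdot-\tau_j)+\sum_{j=1}^k\alpha_j\int_0^{s_j}\psi_{j,s}\,ds. \tag{9}$$

Here $|(\alpha_j-a_j)s_j|\le2|\Delta|^2$, $|\alpha_j|\le2R$ and $|s_j|\le|\Delta|$.

By Minkowski's inequality and Lemma 4.1(ii), $\|r\|_n=o_P(1)|\Delta|$. By Lemma 4.1(i), $n^{-1}\sum_i\nu(x_i)\nu(x_i)^t\to V$ in probability. Therefore

$$n\|d_{\vartheta_n}\|_n^2=u_n^tVu_n+o_P(1)|u_n|^2 .$$

Since $n\langle\varepsilon,\Delta^t\nu\rangle_n=u_n^tW_n$, it remains to bound $n\langle\varepsilon,r\rangle_n$. The first sum in (9) contributes $o_P(1)|u_n|^2$, because $\langle\varepsilon,\phi(\cdot-\tau_j)\rangle_n=o_P(1)$ by (7).

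For the second sum define

$$\xi_{n,j}(v)=\sqrt n\,\langle\varepsilon,\psi_{j,v/\sqrt n}\rangle_n,\qquad\rho_{n,j}=\int_{\mathbb R}\frac{|\xi_{n,j}(v)|}{1+v^2}\,dv .$$

The substitution $s=v/\sqrt n$ and inequality (3) give

$$\Big|n\Big\langle\varepsilon,\int_0^{s_j}\psi_{j,s}\,ds\Big\rangle_n\Big|=\Big|\int_0^{\sqrt n\,s_j}\xi_{n,j}(v)\,dv\Big|\le(1+|u_n|^2)\,\rho_{n,j}.$$

The variable $\rho_{n,j}$ does not involve $\vartheta_n$. By Fubini's theorem and (7),

$$\mathrm E\rho_{n,j}\le\sigma\int_{\mathbb R}\frac{\big(\mathrm E\|\psi_{j,v/\sqrt n}\|_n^2\big)^{1/2}}{1+v^2}\,dv .$$

The numerator is at most $2\|\phi\|_\infty$. For fixed $v$ it tends to zero, by Lemma 4.1(ii) and bounded convergence. Dominated convergence now gives $\mathrm E\rho_{n,j}\to0$, and (8) follows. □

### 4.4. Proof of Theorem 3.1

**Part (v).** The components of $\nu$ are linearly independent, by Assumption B and $b_j\ne b_{j+1}$. Hence $a^tVa=\int_0^1(a^t\nu)^2h>0$ for $a\ne0$.

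**Part (i).** The characteristic function of $\varepsilon_1$ is $\exp(-\sigma^2t^2/2+o(t^2))$ as $t\to0$, and $\nu$ is bounded. So, uniformly in the design,

$$\mathrm E\big(e^{\mathrm i\,a^tW_n}\mid x_1,\dots,x_n\big)=\exp\big(-\sigma^2\|a^t\nu\|_n^2/2+o(1)\big).$$

Lemma 4.1(i) and bounded convergence give $W_n\xrightarrow{\mathcal L}N(0,\sigma^2V)$.

Put $\hat u_n=\sqrt n(\hat\theta_n-\theta)$ and $u_n^*=V^{-1}W_n=O_P(1)$. With probability tending to one, $\theta_n^*=\theta+u_n^*/\sqrt n$ is interior to $\Theta_k$; otherwise redefine it as $\theta$. By (5),

$$nM_n(\hat\theta_n)\le nM_n(\theta_n^*)+o_P(1).$$

Lemma 4.2 allows us to apply (8) to both sides. Completing the square, we obtain

$$(\hat u_n-u_n^*)^tV(\hat u_n-u_n^*)\le o_P(1)\big(1+|\hat u_n|^2+|u_n^*|^2\big)\le o_P(1)\big(1+|\hat u_n-u_n^*|^2\big).$$

Since $V$ is positive definite, $\hat u_n-u_n^*=o_P(1)$. Thus $\hat u_n=V^{-1}W_n+o_P(1)$, which proves (i).

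**Parts (ii)–(iv).** By (i), $D:=|\hat\theta_n-\theta|=O_P(n^{-1/2})$, so (ii) follows from (6).

With probability tending to one, neighbouring heights of $\hat f_n$ differ. Then $\mathcal J(\hat f_n)=\{\hat\tau_1,\dots,\hat\tau_k\}$ is within distance $D$ of $\mathcal J(f)$, which gives (iii).

Outside the intervals between $\tau_j$ and $\hat\tau_j$ we have $|f-\hat f_n|\le D$. These intervals have total length at most $kD$. Hence $\|f-\hat f_n\|_2^2\le D^2+4R^2kD$, which gives (iv). □

### 4.5. Proof of Theorem 3.2

Let $\hat k=\#\mathcal J(\hat f_{\lambda_n})$, and write $\hat f_{\lambda_n}=f_{\hat\vartheta}$ with $\hat\vartheta\in\Theta_{\hat k}$. Comparison with $f$ gives

$$M_n(\hat\vartheta)+\lambda_n(\hat k-k)\le o_P(n^{-1}). \tag{10}$$

**Too few jumps.** If $\hat k<k$, then $M_n(\hat\vartheta)\le k\lambda_n+o_P(1)=o_P(1)$. Moreover, $\hat f_{\lambda_n}$ then has a parameter vector in the closed set $\{\vartheta\in\Theta_k:\beta_j=\beta_{j+1}\text{ for some }j\}$, which does not contain $\theta$. By Lemma 4.2, $\mathrm P(\hat k<k)\to0$.

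**Too many jumps.** For a centred variable, (A1) implies $\mathrm Ee^{s\varepsilon_1}\le e^{\kappa s^2/2}$ for some $\kappa>0$ and all real $s$ (Vershynin, 2018, Proposition 2.5.2). Conditioning on the design gives $\mathrm E\exp(-nM_n(\vartheta)/(2\kappa))\le1$ for every fixed $\vartheta$. By Markov's inequality,

$$\mathrm P\big(nM_n(\vartheta)\le-2\kappa z\big)\le e^{-z}.$$

At most $(2n+1)^{2m+1}$ points of $\Theta_m$ have heights in $(R/n)\mathbb Z$ and locations in $(1/n)\mathbb Z$. Apply the bound to each of them with $z=3(m+1)\log(2n+1)$. The exceptional probabilities sum to at most $\sum_{m\ge0}(2n+1)^{-m-2}$, which tends to zero.

Rounding all coordinates down moves any $\vartheta\in\Theta_m$ to such a grid point, at maximum distance at most $(R+1)/n$. By (6), with probability tending to one,

$$M_n(\vartheta)\ge-(m+1)\gamma_n\qquad\text{for all }m\text{ and all }\vartheta\in\Theta_m,$$

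where

$$\gamma_n=\frac{6\kappa\log(2n+1)+C(1+\|\varepsilon\|_n)}{n}=O_P\Big(\frac{\log n}{n}\Big).$$

If also $\hat k>k$, then $\hat k+1\le(k+2)(\hat k-k)$, and (10) yields $\lambda_n\le(k+2)\gamma_n+o_P(n^{-1})$. The probability of this inequality tends to zero.

Thus $\mathrm P(\hat k=k)\to1$. On this event no element of $T_{k,R}$ has a larger penalty than $\hat f_{\lambda_n}$. So $\hat f_{\lambda_n}$ satisfies (5), and Theorem 3.1 applies. □

## 5. Proof of Theorem 2.1

**Part (i).** Let $N$ be the vector space of step functions $g=\beta+\sum_j\alpha_j1_{[t_j,\infty)}$, with distinct $t_j\in[0,1]$, such that $\Phi g=0$ on $[0,1]$. By Assumption B, an element of $N$ with no jump at $0$ or $1$ is zero. Hence $\dim N\le2$, and the set

$$E=(0,1)\cap\bigcup_{g\in N}\mathcal J(g)$$

is finite.

Suppose that $\mathcal J(f)\cap E=\emptyset$ and that $f_\vartheta-f\in N$ for some $\vartheta\in\Theta_k$. The difference has no jump at any $\tau_j$, so $f_\vartheta$ jumps at all $k$ of these points and therefore nowhere else. In particular, the difference has no jump at $0$ or $1$. It is thus zero, and $\vartheta=\theta$.

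**Part (ii).** For $g\in N$, differentiation gives $\sum_j\alpha_j\phi(x-t_j)=0$ for almost all $x\in[0,1]$. In the continuous case we may put $x=t_i$, and nonsingularity gives $\alpha_j=0$ for all $j$. In the polynomial case the sum would be nonzero just to the right of the smallest $t_j<1$ with $\alpha_j\ne0$, so there is no such $t_j$. In both cases $E=\emptyset$.

**Part (iii).** With $\{y\}$ denoting the fractional part, take

$$\phi(x)=\big(\{2x\}-\tfrac12\big)1_{[-1/2,1)}(x)+1_{[1,2)}(x).$$

Then $\int\phi=1$. The sawtooth has period $1/2$ and mean zero, so

$$G(y)=G(y-\tfrac12)\qquad\text{for }0\le y\le1. \tag{11}$$

We first check Assumption B. In $(-1,1)$ the kernel jumps at $-\frac12,0,\frac12$, by $-\frac12,-1,-1$ respectively. Suppose a finite sum $\sum_{t\in(0,1)}c_t\phi(\cdot-t)$ agrees almost everywhere on $(0,1)$ with a continuous function. For $0<s<\frac12$, the cancellation of its jumps at $s$ and at $s+\frac12$ means that

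$$c_s+\tfrac12c_{s+1/2}=0,\qquad c_s+c_{s+1/2}=0.$$

Cancellation at $\frac12$ means that $c_{1/2}=0$. So all $c_t$ vanish.

Now consider a relation $\beta+\sum_j\alpha_jG(\cdot-t_j)+\sum_jc_j\phi(\cdot-t_j)=0$ in $L_2([0,1])$. Since $G$ is continuous, all $c_j$ vanish. Differentiating and using the same fact again gives $\alpha_j=0$ for all $j$, and then $\beta=0$. By (4), Assumption B holds.

Take $f=1_{[1/2,\infty)}$, $R=2$, standard normal errors and $x_i=\max(i/n,n^{-1/2})$. Then $h=1$ and $\delta_n\le n^{-1/2}$, so all the assumptions of BM are met.

Let $\hat\theta_n$ satisfy (5). If it is inconsistent, we are done. Otherwise it is asymptotically normal by Remark 1, and the event $\{0<\hat\tau_1-\frac12<n^{-1/2}\}$ has a positive limiting probability. On this event replace $\hat\tau_1$ by $t=\hat\tau_1-\frac12$. Every $x_i-t$ lies in $[0,1]$, so by (4) and (11) no fitted value changes. The modified estimator therefore satisfies (5), and it is inconsistent. □

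## References

Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory* **37** 1034–1054.

Boysen, L., Bruns, S. and Munk, A. (2009). Jump estimation in inverse regression. *Electron. J. Statist.* **3** 1322–1359.

Boysen, L. and Munk, A. (2008). Jump estimation in inverse regression. arXiv:0803.2119v1.

Feder, P. I. (1975). On asymptotic distribution theory in segmented regression problems–identified case. *Ann. Statist.* **3** 49–83.

Frick, S., Hohage, T. and Munk, A. (2014). Asymptotic laws for change point estimation in inverse regression. *Statist. Sinica* **24** 555–575.

Hinkley, D. V. (1969). Inference about the intersection in two-phase regression. *Biometrika* **56** 495–504.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory.* Springer, New York.

Jennrich, R. I. (1969). Asymptotic properties of non-linear least squares estimators. *Ann. Math. Statist.* **40** 633–643.

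Pollard, D. (1985). New ways to prove central limit theorems. *Econometric Theory* **1** 295–313.

Pollard, D. and Radchenko, P. (2006). Nonlinear least-squares estimation. *J. Multivariate Anal.* **97** 548–562.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press, Cambridge.

Vershynin, R. (2018). *High-Dimensional Probability.* Cambridge University Press, Cambridge.

Wendland, H. (2005). *Scattered Data Approximation.* Cambridge University Press, Cambridge.
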